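\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^3}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\I}{\mathsf I}
\newcommand{\St}{\mathsf S}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\B}{\mathbf B}
\newcommand{\cV}{\mathcal V}
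\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\hr}{\hat\rho}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\allowdisplaybreaks[2]
\title{\Large\bfseries Critical homogenization of the Navier--Stokes system with density-dependent viscosity in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We study the three-dimensional inhomogeneous incompressible Navier--Stokes system outside balls of radius $\eps^3$ at mutual distance of order $\eps$. The viscosity $\mu(\rho)$ is transported by the flow and has no uniform regularity at the scale of the balls, where the drag is generated. We determine two sides of Brinkman's law for this system. First, for every nonconstant Lipschitz function $\mu$, strong convergence of the data does not imply the law: layers of vanishing volume fraction can set the effective friction. Second, the law holds, with friction $6\pi n\mu(\rho)u$ for a number density $n$ of balls, if the data converge at the rate $o(\eps^{2/3})$ and the ratio $\max\mu/\min\mu$ does not exceed an absolute constant larger than one. In that case all finite-energy weak solutions converge for as long as the effective solution is regular. The density contrast, the velocity and the force may be large, and the balls need not be periodically arranged. The proof uses Stokes correctors built from the microscopic viscosity and an escape inequality, which prevents fluid of a different viscosity from remaining trapped near a ball.
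\end{abstract}
\noindent\textbf{Keywords.} Homogenization; Density-dependent viscosity; Critical perforations; Brinkman law; Escape function.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35B27, 76M50, 35Q30, 76D07.

\section{Introduction}
We consider an incompressible fluid of variable density and viscosity that flows through a cloud of small fixed balls. The container $\Omega$ is a bounded $C^3$ domain of $\R^3$ or the torus $\T$. Removing $O(\eps^{-3})$ well-separated balls of radius $\eps^3$ gives the fluid domain $\Omega_\eps$. The density $\rho_\eps$, velocity $u_\eps$ and pressure $p_\eps$ satisfy
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
\partial_t\rho_\eps+\Div(\rho_\eps u_\eps)&=0,\qquad \Div u_\eps=0,\\
\partial_t(\rho_\eps u_\eps)+\Div(\rho_\eps u_\eps\otimes u_\eps)
-\Div\big(2\mu(\rho_\eps)Du_\eps\big)+\nabla p_\eps&=\rho_\eps f,
\end{aligned}\right.
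\end{equation}
with $u_\eps=0$ on $\partial\Omega_\eps$. Here $Du$ is the symmetric gradient. Global weak solutions of this standard model for multi-fluid flow were constructed by Lions \cite[Chapter~2]{Lions}.

The radius $\eps^3$ is critical, in the sense that the Stokes drags of the balls add up to a force of order one. For a homogeneous fluid this force is the Brinkman term; see Allaire \cite{Allaire}, and \cite{DGR,FNN} for nonperiodic and evolutionary versions. Pan \cite{Pan} obtained the critical limit for variable density and constant viscosity. Smaller and larger holes in a fluid of variable density are treated in \cite{LPY} and \cite{BOP}.

A variable viscosity is harder, because the drag depends on its values in a set of volume $O(\eps^6)$. The available critical results use a regularizing equation for the variable on which the viscosity depends. Feireisl, Lu and Sun \cite{FLS} use H\"older continuity of the temperature, and a quantitative result for a related model is proved in \cite{PWthermo}. For a Cahn--Hilliard mixture, Pan and Wang \cite{PW} show by a cellwise Hardy estimate that strong convergence of the viscosity in $L^2(0,T;H^1)$ suffices. They also show, with a prescribed static coefficient, that $L^2$ convergence does not control the corrector energy. In \eqref{eq:micro} there is no regularizing equation. The viscosity of a weak solution is merely bounded and measurable, and the no-slip condition keeps old fluid next to each ball while new fluid arrives. To our knowledge, the critical limit of \eqref{eq:micro} has not been identified for any nonconstant $\mu$.

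We prove two results. Theorem~\ref{thm:main} establishes Brinkman's law for all weak solutions, provided that the data converge faster than $\eps^{2/3}$, the effective solution is regular, and the relative oscillation of $\mu$ is below an absolute constant. Theorem~\ref{thm:failure} shows that strong convergence of the data alone is insufficient, for every nonconstant $\mu$. Thus the compactness theory for constant viscosity does not extend to \eqref{eq:micro}.

\paragraph{Main difficulties and new ideas.}
The first difficulty is that fluid of a different viscosity perturbs the flow around a ball, and could hold itself in place by doing so. We exclude this with a function $\Phi$ that increases along Stokes' flow past a sphere, in the spirit of the escape functions of scattering theory \cite{MRS}. Its rate of increase vanishes on the sphere, and to third order at the stagnation points. We choose $\Phi$ so that these degeneracies match a Muckenhoupt $A_3$ weight. A weighted Stokes estimate then absorbs the perturbation (Proposition~\ref{prop:escape}).

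The second difficulty is circularity: the escape argument needs an accurate description of the velocity before the drag is known. We therefore build correctors from the actual microscopic viscosity, and compare $u_\eps$ with an auxiliary Brinkman flow that carries the actual, still unidentified, drag. The comparison is by relative energy, as in \cite{Hoefer,PWthermo}. The correctors vary on the time scale $\eps^3$, and we control them through their material derivative. The use of this derivative with rough coefficients, and of a small viscosity contrast, goes back to Hoff \cite{Hoff} and Desjardins \cite{Desjardins}. Sums over the balls are estimated by the splitting into cell mean and oscillation that underlies the Hardy estimate of \cite{PW}.

\paragraph{Outline of the paper.}
Section~\ref{sec:results} contains the setting and the theorems. Section~\ref{sec:stokes} studies a single ball in a fluid of measurable viscosity. The transported correctors and the relative energy estimate are in Section~\ref{sec:correctors}. In Section~\ref{sec:limit} we identify the drag and prove Theorem~\ref{thm:main}, and in Section~\ref{sec:failure} we prove Theorem~\ref{thm:failure}. Appendix~\ref{app:linear} treats a linear problem on the unperforated domain.

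\section{Preliminaries and main results}\label{sec:results}
\subsection{Geometry and function spaces}
Fix $T,\kappa>0$ and put $a=\eps^3$. For each small $\eps$ we are given points $x_k=x_{\eps,k}$ such that the cells $C_k=B(x_k,\kappa\eps)$ are disjoint and contained in $\Omega$. Their number is at most $C/a$. Set
\[
\Omega_\eps=\Omega\setminus\bigcup_k\overline{B(x_k,a)},\qquad
n_\eps=\sum_k\frac{a}{|C_k|}\1_{C_k}.
\]
We assume that the bounded sequence $n_\eps$ converges weakly-$*$ in $L^\infty(\Omega)$ to a number density $n$. For the lattice $\eps\mathbb Z^3$ one has $n=1$.

We write $\|\cdot\|_s$ for spatial $L^s$ norms, $B_s=B(0,s)$ and $(\nabla v)_{ij}=\partial_jv_i$. The identity matrix is $\I$. The space $\cV$ consists of the solenoidal $H^1$ fields on $\Omega$, with zero trace if $\Omega$ has a boundary. On this space $2\|Dv\|_2^2=\|\nabla v\|_2^2$. The subspace of fields that vanish on the balls is $\cV_\eps$. Finally,
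\[
X=\big\{v\in W^{1,6}(0,T;L^6(\Omega))\cap L^6(0,T;W^{2,6}(\Omega)):\ v(t)\in\cV\big\}.
\]
This space embeds continuously in $C([0,T];C^{1,1/6}(\overline\Omega))$ and compactly in $C([0,T];C^1(\overline\Omega))$. Constants $C$ never depend on $\eps$ or $k$.

\subsection{Microscopic model and finite-energy weak solutions}
Let $0<\rho_*<\rho^*$, let $\mu:[\rho_*,\rho^*]\to(0,\infty)$ be Lipschitz, and let $\mu_*$ and $\mu^*$ be its minimum and maximum. We take $f\in L^6((0,T)\times\Omega)$, a measurable $\rho_\eps^0:\Omega\to[\rho_*,\rho^*]$, and $u_\eps^0$ in the $L^2$ closure of $\cV_\eps$. The values of $\rho^0_\eps$ inside the balls do not affect the flow.

\begin{definition}[Finite-energy weak solution]\label{def:weak}
Let $\rho_\eps\in C([0,T];L^1(\Omega))$ take values in $[\rho_*,\rho^*]$, and let $u_\eps\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\cV_\eps)$. The pair is a finite-energy weak solution if the continuity equation holds in distributions on $\Omega$ with datum $\rho_\eps^0$, the momentum equation holds with datum $\rho_\eps^0u_\eps^0$ against solenoidal fields in $C_c^\infty([0,T)\times\Omega_\eps)$, and for almost every $t$
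\[
\frac12\int_\Omega\rho_\eps|u_\eps|^2(t)+\int_0^t\!\!\int_\Omega2\mu(\rho_\eps)|Du_\eps|^2
\le\frac12\int_\Omega\rho_\eps^0|u_\eps^0|^2+\int_0^t\!\!\int_\Omega\rho_\eps f\cdot u_\eps .
\]
\end{definition}
Such solutions exist \cite[Chapter~2]{Lions}. By \cite{DL}, a bounded solution of $(\partial_t+u_\eps\cdot\nabla)\theta=j$ with $j\in L^1(0,T;L^6)$ is renormalized. In particular,
\begin{equation}\label{eq:transport}
\|\theta(t)\|_6\le\|\theta(0)\|_6+\int_0^t\|j\|_6 .
\end{equation}

\subsection{The Brinkman limit}
The effective system is
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
\partial_t\rho+u\cdot\nabla\rho&=0,\qquad\Div u=0,\\
\rho(\partial_tu+u\cdot\nabla u)-\Div(2\mu(\rho)Du)+6\pi n\mu(\rho)u+\nabla p&=\rho f.
\end{aligned}\right.
\end{equation}
We call a solution \emph{regular} if $u\in X$ and $\rho:[0,T]\times\overline\Omega\to[\rho_*,\rho^*]$ is Lipschitz. Regular solutions exist locally in time; see Remark~\ref{rem:existence}.

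\begin{theorem}[Brinkman's law with transported viscosity]\label{thm:main}
There is an absolute constant $\delta_0>0$ with the following property. Assume that
\begin{equation}\label{eq:contrast}
\mu^*\le(1+\delta_0)\mu_* .
\end{equation}
Let $(\rho,u)$ be a regular solution of \eqref{eq:limit} on $[0,T]$ with initial value $(\rho^0,u^0)$, and suppose that
\begin{equation}\label{eq:data}
d_\eps:=\|\rho_\eps^0-\rho^0\|_6+\|u_\eps^0-u^0\|_2=o(\eps^{2/3}).
\end{equation}
Then every family of finite-energy weak solutions of \eqref{eq:micro} satisfies
\[
\rho_\eps\to\rho\ \text{ in }C([0,T];L^s(\Omega))\ \ (s<\infty),\qquad
u_\eps\to u\ \text{ in }L^\infty(0,T;L^2(\Omega)),
\]
and $u_\eps\rightharpoonup u$ in $L^2(0,T;\cV)$.
\end{theorem}

The constant $\delta_0$ does not depend on $\Omega$, $T$, $\kappa$, $\rho^*/\rho_*$ or the data. We do not know whether \eqref{eq:contrast} can be removed. The rate in \eqref{eq:data} has a geometric meaning. Tubes of radius $a$ around the rows of a lattice have volume of order $\eps^4$, so their indicator function has $L^6$ norm of order $\eps^{2/3}$.

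\subsection{Failure of the law without a rate}
We do not claim that the exponent $2/3$ is optimal, but $o(\eps^{2/3})$ cannot be replaced by $o(1)$.

\begin{theorem}[Failure for strongly convergent data]\label{thm:failure}
Let $\mu$ be nonconstant; \eqref{eq:contrast} is not assumed. Let $\Omega=\T$, $f=0$, $1/\eps\in\mathbb N$, and let the centers form the lattice $\eps\mathbb Z^3$. There are constants $\rho_1,\rho_2$ with $\mu(\rho_1)\ne\mu(\rho_2)$, and finite-energy weak solutions with smooth initial densities, such that $u_\eps^0\to e_1$ in $L^2(\T)$ and
\[
\rho_\eps\to\rho_1\ \text{ in }C([0,T];L^s)\ \ (s<\infty),\qquad
u_\eps\to\exp\Big(-\frac{6\pi\mu(\rho_2)t}{\rho_1}\Big)e_1\ \text{ in }L^\infty(0,T;L^2).
\]
In particular, the limit does not solve \eqref{eq:limit}.
\end{theorem}

\section{Stokes flow past a ball with a rough viscosity}\label{sec:stokes}
In this section all constants are absolute. We write $r=|y|$ and
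\[
G_s=\{1<r<s\},\qquad \Sigma_s=\{s/4<r<s\},\qquad \chi_s(y)=\chi(y/s),
\]
where $\chi\in C_c^\infty(B_{1/2};[0,1])$ equals $1$ on $B_{1/4}$. We fix the exponents
\[
\eta=\frac1{50},\qquad \frac3{p_0}=2-\eta,\qquad\frac3{q_0}=\frac12-\eta .
\]
Thus $3/2<p_0<2$, $q_0>6$ and $1/p_0=1/2+1/q_0$. A measurable function $\nu$ is \emph{admissible} if $1\le\nu\le1+\delta_0$.

\subsection{Linear estimates}
On an annulus $G$, consider the problem
\begin{equation}\label{eq:stokes}
-\Div(2\nu D\varphi)+\nabla P=\Div F,\quad\Div\varphi=\psi,\quad\varphi|_{\partial G}=0,\quad\int_GP=\int_G\psi=0,
\end{equation}
and the estimate
\begin{equation}\label{eq:CZ}
\|\nabla\varphi\|_Y+\|P\|_Y\le C\big(\|F\|_Y+\|\psi\|_Y\big).
\end{equation}
For $\nu=1$, unique solvability and \eqref{eq:CZ} are known in the following cases.
\begin{enumerate}
\item[(a)] $G$ is fixed and $Y=L^s(G,\varpi\dd y)$, where $1<s<\infty$ and $\varpi$ is an $A_s$ weight. The constant depends on $\varpi$ only through its $A_s$ constant and its integral \cite[Theorem~2.7]{DK}.
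\item[(b)] $G=G_R$ and $Y=L^s(G_R)$ with $3/2<s<3$. The constant is independent of $R\ge8$. For $\psi=0$ this is \cite[Theorem~1.2]{Lu}. A general $\psi$ is removed by the divergence inverse of \cite{ADM}, whose norm is uniform because the sets $R^{-1}G_R$ are John domains with common constants.
\end{enumerate}
Moving $\Div(2(\nu-1)D\varphi)$ to the right and summing a Neumann series extends both statements to admissible $\nu$, if $\delta_0$ is small. The series is the same in all these spaces, so the solutions agree. Apart from the family in (b), we use only finitely many annuli, exponents and weights, up to dilation and rotation. One value of $\delta_0$ therefore serves for all of them, and decreasing it does not increase any constant.

We also need a local estimate. Let $G'\subset G$ be concentric annuli with at most one common boundary sphere. Suppose that $(\varphi,P)$ solves the two equations in \eqref{eq:stokes} on $G$ with $F=0$ and $\psi=0$, and that $\varphi$ is constant on the common sphere. Then
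\begin{equation}\label{eq:local}
\big\||\nabla\varphi|+|P|\big\|_{L^{q_0}(G')}\le C(G',G)\big\||\nabla\varphi|+|P|\big\|_{L^{p_0}(G)} .
\end{equation}
To see this, subtract from $\varphi$ its boundary value, or its mean if there is no common sphere, and multiply $(\varphi,P)$ by a cutoff. By Sobolev embedding and $p_0>3/2$, the product solves \eqref{eq:stokes} with data in $L^3$. Statement (a) gives an $L^3$ bound on a smaller annulus. A second cutoff then gives the exponent $q_0$.

\subsection{Correctors on a large annulus}
Let $R\ge8$, let $\nu$ be admissible on $G_R$, and let $\xi\in\R^3$. Define the matrix field $W=W[\nu]$ and the vector field $Q$, of mean zero, by
\[
-\Div(2\nu D(W\xi))+\nabla(Q\cdot\xi)=0,\quad\Div(W\xi)=0\ \text{ in }G_R,\qquad
W|_{\partial B_1}=0,\quad W|_{\partial B_R}=\I .
\]
Extend $W$ by $0$ in $B_1$ and by $\I$ outside $B_R$. The resistance matrix $\M=\M[\nu]$ is given by
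\[
\M\xi\cdot\xi'=\int_{G_R}2\nu D(W\xi):D(W\xi').
\]

\begin{lemma}[Corrector bounds]\label{lem:corrector}
The function $\Gamma=|\nabla W|+|Q|$ satisfies $\|\Gamma\|_{L^s(G_R)}\le C$ for $p_0\le s\le q_0$, and
\begin{equation}\label{eq:decay}
\|\Gamma\|_{L^{q_0}(\Sigma_R)}\le CR^{-3/2},\qquad
\|\Gamma\|_{L^2(\Sigma_R)}\le CR^{-1/2+\eta},\qquad
|W-\I|\le C(1+r)^{-1+\eta}.
\end{equation}
In particular, $|\M|+\|W-\I\|_{L^6(\R^3)}\le C$. If $\varphi\in H^1(B_R)$ is solenoidal and vanishes on $B_1$, and $c\in\R^3$, then
\begin{equation}\label{eq:pairing}
\Big|\int_{G_R}2\nu D(W\xi):D\varphi-\M\xi\cdot c\Big|
\le CR^{-1/2+\eta}|\xi|\big(|c|+\|\nabla\varphi\|_2+\|\varphi-c\|_6\big).
\end{equation}
\end{lemma}
\begin{proof}
Add to $W\xi-\xi$ a smooth solenoidal field that equals $\xi$ on $B_1$ and is supported in $B_2$. Statement (b) then gives $\|\Gamma\|_{p_0}\le C$. Apply \eqref{eq:local} on $G_2$, on the shells $\{s<r<2s\}$ with $2\le s\le R/4$, and on $\{R/2<r<R\}$. By scaling, the $L^{q_0}$ norm of $\Gamma$ on a shell of radius $s$ is at most $Cs^{3/q_0-3/p_0}=Cs^{-3/2}$. This gives the integral bounds. By Morrey's inequality, the oscillation of $W$ on that shell is at most $Cs^{-1+\eta}$. Summing inwards from $\partial B_R$ proves the pointwise bound.

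Put $\St=2\nu D(W\xi)-(Q\cdot\xi)\I$ and $\tilde\varphi=\varphi-Wc$. The expression on the left of \eqref{eq:pairing} is $|\int\St:\nabla\tilde\varphi|$. Since $\Div\St=0$ and $\chi_R\tilde\varphi\in H^1_0(G_R)$, we may replace $\tilde\varphi$ by $(1-\chi_R)\tilde\varphi$. The result is at most
$C\|\St\|_{L^2(\Sigma_R)}(\|\nabla\tilde\varphi\|_2+\|\tilde\varphi\|_6)$.
Writing $\tilde\varphi=(\varphi-c)-(W-\I)c$ gives \eqref{eq:pairing}.
\end{proof}

\subsection{An escape inequality}
For $r\ge1$ put $h=1-1/r$, and let $\alpha$ be the angle between $y$ and $\xi$. Stokes' flow past the unit ball, with velocity $\xi$ at infinity, is
\[
V_\xi=|\xi|\big(f_1\cos\alpha\,e_r-f_2\sin\alpha\,e_\alpha\big),\qquad
f_1=h^2\,\frac{2r+1}{2r},\quad f_2=h\,\frac{4r^2+r+1}{4r^2}.
\]
It satisfies $|V_\xi-\xi|+r|\nabla V_\xi|\le C|\xi|/r$ and $\int_{r>1}2|DV_\xi|^2=6\pi|\xi|^2$. Our escape function and its rate of increase are
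\[
\Phi_\xi(y)=(1+h^2)\frac{\xi\cdot y}{r},\qquad
\omega_\xi=V_\xi\cdot\nabla\Phi_\xi
=|\xi|^2\Big(\frac{2hf_1}{r^2}\cos^2\alpha+\frac{(1+h^2)f_2}{r}\sin^2\alpha\Big).
\]
We set $\Phi_\xi=\xi\cdot y$ in $B_1$. Then $\Phi_\xi$ is Lipschitz on $\R^3$, linear in $\xi$, and bounded by $2|\xi|$. For $r>1$ the formulas give
\begin{equation}\label{eq:omega}
\omega_\xi\asymp|\xi|^2h\Big(\frac{h^2}{r^2}+\frac{\sin^2\alpha}{r}\Big),\qquad
|\nabla\Phi_\xi|^2\le\frac{C\omega_\xi}{hr},\qquad
|\nabla V_\xi|^2\le\frac{C\omega_\xi}{h}.
\end{equation}
Here $\asymp$ denotes two-sided bounds. The last inequality uses that $V_\xi$ vanishes to second order at the stagnation points $\pm\xi/|\xi|$.

In the next statement, $g$ marks the fluid whose viscosity may differ from a reference value $\bar\nu$.

\begin{proposition}[Escape inequality]\label{prop:escape}
There are absolute constants $\delta_0,R_0,C$ such that the following holds. Let $R\ge R_0$, let $\nu$ be admissible, $\bar\nu\in[1,1+\delta_0]$ and $0<\lambda<1/2$. Let $g:\{r>1\}\to[0,1]$ be measurable with bounded support, and suppose that
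\begin{equation}\label{eq:marked}
|\nu-\bar\nu|\le\lambda\quad\text{a.e. in }G_{R/4}\cap\{g<1\}.
\end{equation}
Then, for all $\xi\in\R^3$,
\begin{align}
\int_{r>1}g\,(W\xi)\cdot\nabla\Phi_\xi&\ge\frac14\int_{r>1}g\,\omega_\xi-C(\lambda^3+R^{-1})|\xi|^2,\label{eq:escape}\\
|\M\xi-6\pi\bar\nu\xi|^2&\le\frac C\lambda\int_{r>1}g\,\omega_\xi+C(\lambda+R^{-1})|\xi|^2.\label{eq:drag}
\end{align}
\end{proposition}
\begin{proof}
By homogeneity we take $|\xi|=1$ and drop the subscript $\xi$. The solenoidal field $\varphi=W\xi-V$ vanishes on $\partial B_1$, and for a suitable pressure $P$ it solves
\[
-\Div(2\nu D\varphi)+\nabla P=\Div F\quad\text{in }G_R,\qquad F=2(\nu-\bar\nu)DV .
\]

\emph{Step 1: the far field.} For $r\ge2$, \eqref{eq:omega} gives $\omega\ge r^{-2}/C$, and hence $|\nabla\Phi|\le Cr^{1/2}\omega$. Also $|\varphi|\le Cr^{-1+\eta}$ by \eqref{eq:decay}. So there is an absolute $L\ge2$ such that
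\begin{equation}\label{eq:far}
|\varphi||\nabla\Phi|\le\omega/2\quad\text{for }r\ge L.
\end{equation}
We set $R_0=16L$.

\emph{Step 2: the weight.} Let $d=\dist(y,\{\xi,-\xi\})$ and $\varpi=|r-1|/d\le1$. This is an $A_3$ weight on $\R^3$. Indeed, for a ball $B(z,s)$ put $\ell_1=||z|-1|+s$ and $\ell_2=d(z)+s$. On this ball $|r-1|\le\ell_1$ and $d\le\ell_2$, while the means of $|r-1|^{-1/2}$ and $d^{-1}$ are at most $C\ell_1^{-1/2}$ and $C\ell_2^{-1}$. The means of $\varpi$ and $\varpi^{-1/2}$ are therefore at most $C\ell_1/\ell_2$ and $C(\ell_2/\ell_1)^{1/2}$, as required.

On $G_{2L}$ we have $d\asymp h+\sin\alpha$, so that
\begin{equation}\label{eq:near}
\omega\asymp(r-1)d^2,\qquad|\nabla\Phi|+|\nabla V|\le Cd,\qquad|\nabla V|^3\varpi\le C\omega .
\end{equation}
Define $\Theta>0$ by $\Theta^3=\delta_0^3\int g\omega+\lambda^3+R^{-1}$. Assumption \eqref{eq:marked} gives
$|\nu-\bar\nu|^3\le\delta_0^3g+\lambda^3+\1_{\Sigma_R}$ on $G_R$. By \eqref{eq:near}, and by H\"older's inequality for the finite measure $r^{-4}\dd y\le C\omega\dd y$ on $\{r>2L\}$, we obtain
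\begin{equation}\label{eq:source}
\Big(\int_{G_{2L}}|F|^3\varpi\Big)^{1/3}+\|F\|_{L^2(G_R\setminus G_{2L})}\le C\Theta .
\end{equation}

\emph{Step 3: the perturbation near the ball.} Let $(\varphi^1,P^1)$ solve \eqref{eq:stokes} on $G_{4L}$ with source $F\1_{G_{2L}}$ and $\psi=0$. By (a), the $L^3(\varpi\dd y)$ norms of $\nabla\varphi^1$ and $P^1$ are at most $C\Theta$. On $G_{4L}\setminus G_{2L}$ the weight is bounded below. Thus $\varphi^1$, $\nabla\varphi^1$ and $P^1$ have $L^2$ norms at most $C\Theta$ there. Put
\[
\varphi^2=\varphi-\chi_{8L}\varphi^1-(1-\chi_R)(\xi-V)\in H^1_0(G_R).
\]
This field solves \eqref{eq:stokes} on $G_R$, with pressure $P-\chi_{8L}P^1$ up to a constant. Its sources are $F\1_{\{r>2L\}}$, the commutators with $\chi_{8L}$, and the terms produced by $(1-\chi_R)(\xi-V)$. The last field has gradient of size $CR^{-1/2}\le C\Theta$ in $L^2(G_R)$. A commutator that is not in divergence form is supported in $B_{4L}$, so it is the divergence of an $L^2(\R^3)$ field of norm at most $C\Theta$. Hence (b) with $s=2$ bounds $\nabla\varphi^2$ and its pressure by $C\Theta$ in $L^2(G_R)$. In $G_{2L}$ the equations for $\varphi^2$ are homogeneous, and \eqref{eq:local} gives $\|\nabla\varphi^2\|_{L^3(G_L)}\le C\Theta$. Altogether,
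\[
\int_{G_L}|\nabla\varphi|^3\varpi\le C\Theta^3 .
\]
Along each ray from the origin, $d$ is increasing for $r\ge1$. Therefore $d^{-1/3}|\varphi|\le\int_1^rd^{-1/3}|\partial_r\varphi|$. Hardy's inequality
$\int_0^\ell s^{-2}(\int_0^sj)^3\dd s\le C\int_0^\ell s\,j^3\dd s$, valid for $j\ge0$, now yields
\begin{equation}\label{eq:hardy}
\int_{G_L}\frac{|\varphi|^3}{(r-1)^2d}\le C\int_{G_L}|\nabla\varphi|^3\varpi\le C\Theta^3.
\end{equation}

\emph{Step 4: absorption.} On $G_L$, Young's inequality and \eqref{eq:near} give
\[
|\varphi||\nabla\Phi|\le\frac\omega2+C\frac{|\varphi|^3|\nabla\Phi|^3}{\omega^2}
\le\frac\omega2+C\frac{|\varphi|^3}{(r-1)^2d}.
\]
With \eqref{eq:far} and \eqref{eq:hardy}, this shows that
$\int g\,(W\xi)\cdot\nabla\Phi\ge\frac12\int g\omega-C\Theta^3$.
We make the final choice of $\delta_0$ by requiring $C\delta_0^3\le1/4$. This proves \eqref{eq:escape}.

\emph{Step 5: the drag.} Let $W^1=W[1]$ and $\M^1=\M[1]$. Applying (b) to $W^1\xi-V-(1-\chi_R)(\xi-V)$ gives $\|\nabla(W^1\xi-V)\|_{L^2(G_R)}\le CR^{-1/2}$. Hence $|\M^1-6\pi\I|\le CR^{-1/2}$. Testing the equations for $W$ and $W^1$ with their difference gives
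\[
(\M-\bar\nu\M^1)\xi\cdot\xi'=\int_{G_R}2(\nu-\bar\nu)D(W^1\xi):D(W\xi').
\]
Consequently,
\[
|\M\xi-6\pi\bar\nu\xi|^2\le C\int_{G_R}|\nu-\bar\nu|^2|\nabla V|^2+\frac CR
\le C\int_{r>1}g|\nabla V|^2+C\lambda^2+\frac CR .
\]
The layer $\{h<\lambda\}$ contributes at most $C\lambda$ to the last integral. Outside it, $|\nabla V|^2\le C\omega/\lambda$ by \eqref{eq:omega}. This proves \eqref{eq:drag}.
\end{proof}

\section{Transported correctors and relative energy}\label{sec:correctors}
From now on \eqref{eq:contrast} holds, $(\rho_\eps,u_\eps)$ is a finite-energy weak solution, and $\eps$ is small. In the variable $y=(x-x_k)/a$, a cell becomes the ball of radius $\Lambda=\kappa\eps^{-2}$. The correctors will be cut off at the much smaller radius $R$. We set
\begin{equation}\label{eq:parameters}
R=\eps^{-7/5},\qquad\sigma_\eps=R^{-1/2+\eta}=\eps^{84/125},\qquad\tau_\eps=aR^{2+\eta}=\eps^{43/250}.
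\end{equation}
Then $\sigma_\eps=o(\eps^{2/3})$ and $\tau_\eps\to0$. The numbers $\eps$, $aR$ and $aR^{3/2+\eta}$ are at most $\sigma_\eps\le\tau_\eps$.

For a function $\varphi$ on $\Omega$, write $\varphi_k(y)=\varphi(x_k+ay)$, and let $\bar\varphi_k$ be its mean over $C_k$. The rescaled microscopic fields are denoted by $\rho_k$ and $u_k$. Put
$[\varphi]_k=|\bar\varphi_k|+\|\nabla\varphi_k\|_{L^2(B_\Lambda)}$.
The Sobolev--Poincar\'e inequality and the critical relation $a\le C|C_k|$ give
\begin{equation}\label{eq:cell}
\|\varphi_k-\bar\varphi_k\|_{L^6(B_\Lambda)}\le C[\varphi]_k,\qquad
a\sum_k[\varphi]_k^2\le C\|\varphi\|_{H^1}^2,\qquad
a\sum_k[\varphi]_k\le C\|\varphi\|_{H^1}.
\end{equation}
This is the form in which we use the cellwise splitting of \cite{PW}. It also gives $\|\varphi_k\|_{L^s(B_R)}\le CR^{3/s}[\varphi]_k$ for $s\le6$.

\subsection{The material derivative of the corrector}
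Define
\[
\nu_k=1+\chi_R\Big(\frac{\mu(\rho_k)}{\mu_*}-1\Big),\qquad
W_k(t)=W[\nu_k(t)],\qquad\M_k(t)=\M[\nu_k(t)],
\]
and let $\cD_k=a\partial_t+u_k\cdot\nabla_y$. The function $\nu_k$ is admissible by \eqref{eq:contrast}.

\begin{lemma}[Material derivative]\label{lem:material}
We have $W_k\in H^1(0,T;L^2(B_R))$ and, for almost every $t$,
\begin{equation}\label{eq:material}
\|\cD_kW_k\|_{L^{6/5}(B_R)}\le CR^{3/2+\eta}[u_\eps]_k .
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat\nu^j$ be spatial mollifications of $\mu(\rho_k)/\mu_*$. Since $\cD_k\mu(\rho_k)=0$, the commutator lemma \cite[Lemma~2.3]{Lions} shows that $c^j=\cD_k\hat\nu^j\to0$ in $L^2((0,T)\times B_R)$. Fix $j$, put $\nu=1+\chi_R(\hat\nu^j-1)$, and let $\varphi$ be a column of $W[\nu]$, with pressure $P$ and stress $\St=2\nu D\varphi-P\I$. By elliptic regularity, these fields are $H^1$ in time with values in $C^l(\overline{G_R})$ for every $l$.

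Let $b=\chi_{2R}u_k\in H^1_0(G_R)$, and denote the operator $a\partial_t+b\cdot\nabla$ by a dot. Then $\dot\varphi\in H^1_0(G_R)$, and
\[
\dot\nu=\chi_Rc^j+(\hat\nu^j-1)u_k\cdot\nabla\chi_R,\qquad
(\nabla\varphi)^{\textstyle\cdot}=\nabla\dot\varphi-\nabla\varphi\nabla b .
\]
From $\Div\St=0$ we get $\Div\dot\St=\Div(\St(\nabla b)^{\mathrm T}-\St\Div b)$. Therefore
\begin{gather*}
-\Div(2\nu D\dot\varphi)+\nabla\dot P
=\Div\big(2\dot\nu D\varphi-2\nu\operatorname{sym}(\nabla\varphi\nabla b)-\St(\nabla b)^{\mathrm T}+\St\Div b\big),\\
\Div\dot\varphi=\operatorname{tr}(\nabla\varphi\nabla b).
\end{gather*}
Apply (b) with $s=p_0$, and use $1/p_0=1/2+1/q_0$ and Lemma~\ref{lem:corrector}. Since the derivatives of both cutoffs vanish outside $\Sigma_R$,
\[
\|\nabla\dot\varphi\|_{p_0}\le C\big(\|\nabla u_k\|_{L^2(B_R)}+\|c^j\|_{L^2(B_R)}+R^{-5/2}\|u_k\|_{L^2(B_R)}\big)
\le C\big([u_\eps]_k+\|c^j\|_{L^2(B_R)}\big).
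\]
The Sobolev exponent of $p_0$ is $3/(1-\eta)$. Hence $\|\dot\varphi\|_{6/5}\le CR^{3/2+\eta}\|\nabla\dot\varphi\|_{p_0}$. Moreover, $\cD_k\varphi-\dot\varphi=(1-\chi_{2R})u_k\cdot\nabla\varphi$ has $L^{6/5}$ norm at most
\[
\|u_k\|_{L^3(B_R)}\|\nabla\varphi\|_{L^2(\Sigma_R)}\le CR^{1/2+\eta}[u_\eps]_k .
\]
These estimates also bound $a\partial_t\varphi=\dot\varphi-b\cdot\nabla\varphi$ in $L^2((0,T)\times B_R)$, uniformly in $j$. As $j\to\infty$, the energy estimate and dominated convergence give $W[\nu]\to W_k$ in $L^2(0,T;H^1(B_R))$. Weak lower semicontinuity, applied on arbitrary time intervals, yields \eqref{eq:material}.
\end{proof}

The inertia of the corrector contributes a small force, which we include in the drag. Put
\[
\N_k^0=a\int_{B_R}\rho_k\,\cD_kW_k\dd y,\qquad
\N_k=\N_k^0\,\1_{\{|\N_k^0|\le\tau_\eps^{1/2}\}},\qquad
\B_k=\mu_*\M_k+\N_k,
\]
and $\B_\eps=n_\eps\sum_k\B_k\1_{C_k}$. The matrix field $\B_\eps$ is measurable, bounded uniformly in $\eps$, and determined by the microscopic solution alone.

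\subsection{The relative energy estimate}
Let $v\in X$ with $\|v\|_X\le C_0$; constants may depend on $C_0$. Put $\xi_k(t)=\bar v_k(t)$. Following the trace correction of \cite{PW}, we remove the variation of $v$ across a ball by
\[
J_k=\chi_8(v_k-\xi_k)-\mathfrak B\big(\nabla\chi_8\cdot(v_k-\xi_k)\big),
\]
where $\mathfrak B$ is the Bogovski\u\i{} operator of $\{2<r<4\}$. Its argument has mean zero because $v$ is solenoidal. Define $U=U[v]$ by
\[
U_k=v_k+(W_k-\I)\xi_k-J_k\quad\text{in each cell},\qquad U=v\quad\text{outside the cells}.
\]
Then $U(t)\in\cV_\eps$. Let $J$ be the field on $\Omega$ formed by the $J_k$; its support has measure at most $C\eps^6$. Since $|v_k-\xi_k|\le C\eps$ and $|\nabla v_k|\le Ca$ on $B_\Lambda$, scaling and Lemma~\ref{lem:corrector} give
\begin{equation}\label{eq:Ubounds}
\begin{gathered}
\|J_k\|_{W^{1,6}}\le C\eps,\qquad\|\nabla J\|_2\le C\eps,\qquad\|\partial_tJ\|_{6/5}\le C\eps^2\|\partial_tv\|_2,\\
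\|U-v\|_6\le C\eps,\qquad[U]_k+\|U\|_{H^1}\le C .
\end{gathered}
\end{equation}
The residual of $v$ is the element of $\cV'$ given by
\[
\cR[v]=\rho_\eps(\partial_tv+v\cdot\nabla v-f)-\Div(2\mu(\rho_\eps)Dv)+\B_\eps v .
\]

\begin{proposition}[Comparison with the actual drag]\label{prop:energy}
For almost every $t$, the field $w=u_\eps-U[v]$ satisfies
\begin{equation}\label{eq:energy}
\|w(t)\|_2^2+\int_0^t\|w\|_{H^1}^2
\le C\Big(\|u_\eps^0-v(0)\|_2^2+\sigma_\eps^2+\int_0^t\|\cR[v]\|_{\cV'}^2\Big).
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:corrector} and~\ref{lem:material}, $U\in H^1(0,T;L^2)\cap L^\infty(0,T;W^{1,6})$. By density at fixed $\eps$, we may test the momentum equation with $U$ and the continuity equation with $|U|^2/2$. Combining these identities with the energy inequality gives
\begin{gather*}
\Big[\frac12\int_\Omega\rho_\eps|w|^2\Big]_0^t+\int_0^t\!\!\int_\Omega2\mu(\rho_\eps)|Dw|^2\le-\int_0^t\mathcal I,\\
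\mathcal I=\int_\Omega2\mu(\rho_\eps)DU:Dw+\rho_\eps(\partial_tU+u_\eps\cdot\nabla U-f)\cdot w .
\end{gather*}
We claim that
\begin{equation}\label{eq:claim}
\big|\mathcal I-\langle\cR[v],w\rangle\big|
\le C\|w\|_2^2+C\tau_\eps\|w\|_{H^1}^2+C\sigma_\eps\big(1+\|\partial_tv\|_2\big)\|w\|_{H^1}.
\end{equation}
Since $\|w(0)\|_2\le\|u_\eps^0-v(0)\|_2+C\eps$, the inequalities of Young and Gronwall then give \eqref{eq:energy}. Call a term negligible if it obeys the bound in \eqref{eq:claim}.

The contribution of $v$ and $f$ to $\mathcal I$ is
\[
\langle\cR[v],w\rangle-\int_\Omega\B_\eps v\cdot w+\int_\Omega\rho_\eps\big((w+U-v)\cdot\nabla v\big)\cdot w .
\]
The last integral is negligible. The second term differs from $-a\sum_k\B_k\xi_k\cdot\bar w_k$ by $O(\eps\|w\|_2)$. All terms containing $J$ are negligible by \eqref{eq:Ubounds} and $\|u_\eps\|_3\le C(1+\|w\|_{H^1})$. So is the contribution of $(W_k-\I)\xi_k'$. Indeed, $\|W_k-\I\|_2\le CR$, so these fields have total $L^2(\Omega)$ norm at most $CaR\|\partial_tv\|_2$.

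Two terms remain. The first is
\[
a\sum_k\int_{G_R}2\mu(\rho_k)D(W_k\xi_k):Dw_k\dd y
=a\sum_k\mu_*\M_k\xi_k\cdot\bar w_k+O(\sigma_\eps\|w\|_{H^1}).
\]
Here we used that $\mu(\rho_k)=\mu_*\nu_k$ on $G_R\setminus\Sigma_R$, then \eqref{eq:decay}, \eqref{eq:pairing} with $c=\bar w_k$, and \eqref{eq:cell}. The second is
\[
a^2\sum_k\int_{B_R}\rho_k(\cD_kW_k)\xi_k\cdot w_k\dd y
=a\sum_k\N_k^0\xi_k\cdot\bar w_k
+O\Big(aR^{3/2+\eta}\,a\sum_k(1+[w]_k)[w]_k\Big),
\]
by \eqref{eq:material}, \eqref{eq:cell} and $[u_\eps]_k\le C+[w]_k$. The error is negligible. By \eqref{eq:material} we also have $|\N_k^0|\le C\tau_\eps(1+[w]_k)$. Thus $\N_k\ne\N_k^0$ forces $[w]_k\ge1$ for small $\eps$, and in all cases $|\N_k^0-\N_k|\le C\tau_\eps[w]_k$. Replacing $\N_k^0$ by $\N_k$ is therefore a negligible change. The two main terms add up to $a\sum_k\B_k\xi_k\cdot\bar w_k$, and \eqref{eq:claim} follows.
\end{proof}

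\section{Identification of the drag and the coupled limit}\label{sec:limit}
\subsection{The viscosity seen by the balls}
We now compare $\rho_\eps$ with a reference density $\hr$. Under the next hypotheses, the set where they differ substantially has volume $o(\eps^4)$. This may greatly exceed the volume $O(\eps^6)$ that determines the drag. The escape inequality shows that this set does not stay near the balls.

Given times $T_\eps\in(0,T]$, we write $\av{F_k}=a\sum_k\int_0^{T_\eps}F_k\dd t$.

\begin{proposition}[Identification of the drag]\label{prop:identify}
Let $v=v_\eps$ be bounded in $X$, and let $w=u_\eps-U[v]$. Let $\hr=\hr_\eps$ be Lipschitz functions with values in $[\rho_*,\rho^*]$, not necessarily with bounded Lipschitz constants. Assume that the oscillation of $\hr(t)$ on $B(x_k,aR)$ tends to zero uniformly in $t$ and $k$, and that
\[
e:=\eps+\|w\|_{L^2(0,T_\eps;H^1)}+\|\rho_\eps-\hr\|_{L^\infty(0,T_\eps;L^6)}
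+\|(\partial_t+u_\eps\cdot\nabla)\hr\|_{L^1(0,T_\eps;L^6)}=o(\eps^{2/3}).
\]
Then
\begin{equation}\label{eq:identify}
\av{\big|\B_k\xi_k-6\pi\mu(\hr(t,x_k))\xi_k\big|^2}\to0 .
\end{equation}
\end{proposition}
\begin{proof}
Fix $0<\lambda<1/2$. Below, $o(1)$ refers to $\eps\to0$ at fixed $\lambda$, and only constants written $C_\lambda$ depend on $\lambda$.

\emph{Step 1: the marked fluid.} Choose $\lambda'>0$ such that $\mu$ varies by at most $\mu_*\lambda$ on intervals of length $3\lambda'$. Let $\beta\in C^1(\R;[0,1])$ vanish on $[-\lambda',\lambda']$ and equal $1$ outside $[-2\lambda',2\lambda']$. The function $g=\beta(\rho_\eps-\hr)$ solves
\[
(\partial_t+u_\eps\cdot\nabla)g=j:=-\beta'(\rho_\eps-\hr)\,(\partial_t+u_\eps\cdot\nabla)\hr .
\]
For $t\le T_\eps$, Chebyshev's inequality shows that $g$ and $j$ vanish outside a set of measure $C_\lambda e^6$. The field $v$ is bounded and $\|u_\eps-v\|_{L^1(0,T_\eps;L^6)}\le Ce$. H\"older's inequality therefore gives
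\[
\int_0^{T_\eps}\!\!\int_\Omega\big(g+g|u_\eps|+|j|\big)\le C_\lambda e^6 .
\]
Put $\gamma_k=\chi_\Lambda g_k$ and
\[
m_k=\eps^2\int\gamma_k\dd y,\qquad I_k=\eps^2\int\gamma_k\Phi_{\xi_k}\dd y,\qquad
E_k=\int_{B_\Lambda}\big(\eps^2g_k|u_k|+a|j_k|\big)\dd y .
\]
Since $a\dd y=\eps^{-6}\dd x$, we obtain
\begin{equation}\label{eq:small}
\av{m_k+E_k}\le C_\lambda\eps^{-4}e^6=o(1).
\end{equation}
For small $\eps$, condition \eqref{eq:marked} holds with $\nu=\nu_k$, $\bar\nu=\mu(\hr(t,x_k))/\mu_*$ and marker $\gamma_k$.

\emph{Step 2: a bounded functional for each ball.} Test $\cD_kg_k=aj_k$ with $\chi_\Lambda$ and with $\chi_\Lambda\Phi_{\xi_k}$. As $|\nabla\chi_\Lambda|\le C\eps^2$, this gives
\[
\eps|m_k'|\le CE_k,\qquad
\Big|\eps I_k'-\int_{r>1}\gamma_k\,u_k\cdot\nabla\Phi_{\xi_k}\Big|\le C\big(E_k+\eps|\xi_k'|m_k\big).
\]
Some cells may contain much more marked fluid than the average. To discard them, choose $H\in C^1(\R;[0,1])$ with $H=1$ on $[0,1]$ and $H=0$ on $[2,\infty)$, and put $H_k=H(m_k)$. Since $|I_k|\le Cm_k$, the product $H_kI_k$ is bounded, and
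\[
\Big|\eps(H_kI_k)'-H_k\int_{r>1}\gamma_k\,u_k\cdot\nabla\Phi_{\xi_k}\Big|\le C\big(E_k+\eps|\xi_k'|\big).
\]
The bound for $v$ in $X$ gives $\av{|\xi_k'|}\le C$. Integrating in time and using \eqref{eq:small}, we find
\begin{equation}\label{eq:noflux}
\av{H_k\int_{r>1}\gamma_k\,u_k\cdot\nabla\Phi_{\xi_k}}=o(1).
\end{equation}

\emph{Step 3: replacing the velocity by the corrector.} On $B_\Lambda$ we have $u_k-W_k\xi_k=z^1+z^2$, where
\[
z^1=w_k-\bar w_k-J_k,\qquad z^2=\bar w_k+v_k-\xi_k,\qquad
\|z^1\|_6+\|z^2\|_\infty\le C([w]_k+\eps).
\]
For $r\ge2$, \eqref{eq:omega} implies
$|z^1+z^2||\nabla\Phi_{\xi_k}|\le\omega_{\xi_k}/8+C|z^1+z^2|^2/r$.
If $H_k\ne0$, then $\int\gamma_k\le2\eps^{-2}$. Since $0\le\gamma_k\le1$, rearrangement gives $\int\gamma_kr^{-1}\le C\eps^{-4/3}$ and $\|\gamma_k/r\|_{3/2}\le C\eps^{-2/3}$. On $G_2$ we use only $|\nabla\Phi_{\xi_k}|\le C$. Hence, if $H_k\ne0$,
\[
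\int_{r>1}\gamma_k|z^1+z^2||\nabla\Phi_{\xi_k}|
\le\frac18\int_{r>1}\gamma_k\omega_{\xi_k}+C\eps^{-4/3}([w]_k+\eps)^2+C([w]_k+\eps).
\]
By \eqref{eq:cell}, the last two terms have average at most $C(\eps^{-4/3}e^2+e)=o(1)$. Combining this with \eqref{eq:noflux} and the escape inequality \eqref{eq:escape}, we conclude that
\[
\av{H_k\int_{r>1}\gamma_k\omega_{\xi_k}}\le C\lambda^3+o(1).
\]

\emph{Step 4: conclusion.} Where $m_k\le1$ we have $H_k=1$, and we use \eqref{eq:drag} together with $|\N_k|\le\tau_\eps^{1/2}$. Where $m_k>1$, the integrand in \eqref{eq:identify} is at most $C\le Cm_k$. By \eqref{eq:small}, the left side of \eqref{eq:identify} is at most $C\lambda+o(1)$. Since $\lambda$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Homogenization process}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: an auxiliary Brinkman flow.} Let $Z$ be the space of fields $z\in C([0,T];C^1(\overline\Omega))$ with $z(t)\in\cV$. For $z\in Z$ put
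\[
b(t)=u(t)+\frac{z(t)-u(t)}{\max\{1,\|z(t)-u(t)\|_{C^1}\}},
\]
and solve successively
\begin{equation}\label{eq:aux}
\begin{aligned}
\partial_t\hr+b\cdot\nabla\hr&=0,&\hr(0)&=\rho^0,\\
\hr(\partial_tv+b\cdot\nabla v)-\Div(2\mu(\hr)Dv)+\B_\eps v+\nabla P&=\hr f,&v(0)&=u^0 .
\end{aligned}
\end{equation}
The function $\hr$ is Lipschitz, uniformly in $z$ and $\eps$. By Lemma~\ref{lem:linear}, there is a unique solution $v\in X$, and $\|v\|_X\le C_0$ with $C_0$ independent of $z$ and $\eps$. The map $z\mapsto v$ has relatively compact range in $Z$. It is continuous: convergence of $z$ gives uniform convergence of $b$ and $\hr$, and uniqueness identifies every limit point of the corresponding $v$. Schauder's theorem provides a fixed point $v=v_\eps$.

Let $T_\eps\in(0,T]$ be the largest time such that $\|v-u\|_{C^1}\le1$ on $[0,T_\eps]$. On this interval $b=v$.

\emph{Step 2: comparison with the microscopic solution.} Put $\theta=\rho_\eps-\hr$ and $w=u_\eps-U[v]$. On $(0,T_\eps)$, equation \eqref{eq:aux} gives
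\[
\cR[v]=\theta(\partial_tv+v\cdot\nabla v-f)-\Div\big(2(\mu(\rho_\eps)-\mu(\hr))Dv\big)\quad\text{in }\cV',
\]
so that $\|\cR[v]\|_{\cV'}\le C(1+\|\partial_tv\|_6+\|f\|_6)\|\theta\|_6$. Moreover,
\[
\|(\partial_t+u_\eps\cdot\nabla)\hr\|_6=\|(u_\eps-v)\cdot\nabla\hr\|_6\le C(\|w\|_{H^1}+\eps).
\]
By \eqref{eq:transport} and \eqref{eq:energy}, for $t\le T_\eps$,
\[
\|\theta(t)\|_6^2\le C(d_\eps+\sigma_\eps)^2+C\int_0^t\big(1+\|\partial_tv\|_6+\|f\|_6\big)^2\|\theta\|_6^2 .
\]
Gronwall's lemma and a second use of \eqref{eq:energy} yield
\begin{equation}\label{eq:close}
\|\theta\|_{L^\infty(0,T_\eps;L^6)}+\|w\|_{L^\infty(0,T_\eps;L^2)}+\|w\|_{L^2(0,T_\eps;H^1)}
\le C(d_\eps+\sigma_\eps)=o(\eps^{2/3}).
\end{equation}

\emph{Step 3: the friction.} The hypotheses of Proposition~\ref{prop:identify} now hold. Since $v$ and $\hr$ are uniformly Lipschitz in space, \eqref{eq:identify} implies
\[
\|\B_\eps v-6\pi n_\eps\mu(\hr)v\|_{L^2((0,T_\eps)\times\Omega)}\to0 .
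\]
By compactness, $n_\eps\to n$ strongly in $(H^1(\Omega))'$, and multiplication by $\mu(\hr)v$ is uniformly bounded on $H^1(\Omega)$. Therefore $F_\eps=6\pi n\mu(\hr)v-\B_\eps v$ tends to zero in $L^2(0,T_\eps;\cV')$.

\emph{Step 4: comparison with the effective solution.} On $(0,T_\eps)$, the differences $z=v-u$ and $\vartheta=\hr-\rho$ have zero initial values and satisfy $(\partial_t+v\cdot\nabla)\vartheta=-z\cdot\nabla\rho$. In $\cV'$ we also have
\begin{multline*}
\hr(\partial_tz+v\cdot\nabla z)-\Div(2\mu(\hr)Dz)+6\pi n\mu(\hr)z
=F_\eps-\hr\,z\cdot\nabla u+\vartheta(f-\partial_tu-u\cdot\nabla u)\\
+\Div\big(2(\mu(\hr)-\mu(\rho))Du\big)-6\pi n(\mu(\hr)-\mu(\rho))u .
\end{multline*}
Test these equations with $\vartheta$ and $z$. For $\mathcal E=\int_\Omega(\hr|z|^2+\vartheta^2)$ we obtain
\[
\mathcal E'\le C\big(1+\|f\|_6^2+\|\partial_tu\|_6^2\big)\mathcal E+C\|F_\eps\|_{\cV'}^2 .
\]
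Hence $\sup_{[0,T_\eps]}\mathcal E\to0$. Interpolation with the $C^{1,1/6}$ bound gives $\sup_{[0,T_\eps]}\|v-u\|_{C^1}\to0$. By the definition of $T_\eps$, it follows that $T_\eps=T$ for small $\eps$. The asserted convergences now follow from \eqref{eq:close}, \eqref{eq:Ubounds} and the uniform bounds on the densities.
\end{proof}

\begin{remark}\label{rem:existence}
The hypotheses of Theorem~\ref{thm:main} can be met for every Lipschitz $\rho^0$ with values in $[\rho_*,\rho^*]$ and every $u^0\in W^{2,6}\cap\cV$. In Step~1, replace $u$ by $u^0$ and $\B_\eps$ by $6\pi n\mu(\hr)\I$. The fixed point is a regular solution of \eqref{eq:limit} until $\|v-u^0\|_{C^1}$ reaches $1$. For the microscopic data, take $\rho_\eps^0=\rho^0$ and define $u_\eps^0$ by the formula for $U[u^0]$ with $W[1]$ in place of $W_k$. Then $d_\eps=O(\eps)$.
\end{remark}

\section{A limit that violates Brinkman's law}\label{sec:failure}
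We place a second fluid in thin layers that are parallel to the flow and contain all the balls.

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Since $\mu$ is continuous and nonconstant, there are $\rho_1<\rho_2$ such that $\mu(\rho_1)\ne\mu(\rho_2)$ and \eqref{eq:contrast} holds on $[\rho_1,\rho_2]$. We use this interval in place of $[\rho_*,\rho^*]$, and take $\kappa=1/4$.

Fix $0<\ell<1/8$. Let $\zeta:\R\to[\rho_1,\rho_2]$ be smooth, even and $1$-periodic, with $\zeta=\rho_2$ on $[-\ell,\ell]$ and $\zeta=\rho_1$ on $[2\ell,1-2\ell]$. Denote its mean by $\bar\rho_\ell$. Set
\[
\rho_\eps^0(x)=\hr(x)=\zeta(x_3/\eps),\qquad
u_\eps^0(x)=e_1+\sum_k\big(W[1]-\I\big)\Big(\frac{x-x_k}a\Big)e_1 .
\]
Then $\|u_\eps^0-e_1\|_2\le C\eps$. The domain and the data are invariant under the finite group generated by the lattice translations and the reflection $x_3\mapsto-x_3$. Carrying out the existence proof in the class of invariant fields gives an invariant finite-energy weak solution. Averaging over the group shows that its momentum equation holds for all test fields. For this solution, $\B_k=\B(t)$ is independent of $k$, the component $u_{\eps,3}$ is odd in $x_3$, and $\rho_\eps(t)$ has mean $\bar\rho_\ell$ on every periodicity cube.

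Let $\xi(t)$ solve
\[
\bar\rho_\ell\,\xi'+\B(t)\xi=0,\qquad\xi(0)=e_1 ,
\]
and take $v(t,x)=\xi(t)$. This field is bounded in $X$, and $J=0$. The residual $\cR[v]=\rho_\eps\xi'+n_\eps\B\xi$ is bounded and has mean zero on every periodicity cube. By Poincar\'e's inequality, $\|\cR[v]\|_{\cV'}\le C\eps$. Proposition~\ref{prop:energy} gives
\begin{equation}\label{eq:periodicw}
\|w\|_{L^\infty(0,T;L^2)}+\|w\|_{L^2(0,T;H^1)}\le C\sigma_\eps .
\end{equation}

Next we show that the layers persist. The field $U-v$ is solenoidal and supported in the balls $\overline{B(x_k,aR)}$, so it has mean zero on every cube centered at a lattice point. As $u_{\eps,3}$ is odd, the $\eps$-periodic function $\psi=u_{\eps,3}-(U-v)_3=\xi_3+w_3$ also has mean zero on such a cube $K$. The Sobolev--Poincar\'e inequality and periodicity give
\[
\|\psi\|_{L^6(\T)}=\eps^{-1/2}\|\psi\|_{L^6(K)}\le C\eps^{-1/2}\|\nabla w\|_{L^2(K)}=C\eps\|\nabla w\|_{L^2(\T)} .
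\]
Once $aR<\ell\eps$, the function $\hr$ equals $\rho_2$ on all the balls $B(x_k,aR)$. Hence
\[
\|(\partial_t+u_\eps\cdot\nabla)\hr\|_6=\eps^{-1}\|\zeta'(x_3/\eps)\psi\|_6\le C_\ell\|\nabla w\|_2 .
\]
By \eqref{eq:transport} and \eqref{eq:periodicw}, $\|\rho_\eps-\hr\|_{L^\infty(0,T;L^6)}\le C_\ell\sigma_\eps$. Proposition~\ref{prop:identify} applies with $T_\eps=T$, and shows that
\[
\bar\rho_\ell\,\xi'+6\pi\mu(\rho_2)\xi\to0\quad\text{in }L^2(0,T).
\]
Together with \eqref{eq:periodicw} and \eqref{eq:Ubounds}, this proves that, for fixed $\ell$,
\[
u_\eps\to\exp\big(-6\pi\mu(\rho_2)t/\bar\rho_\ell\big)e_1\quad\text{in }L^\infty(0,T;L^2).
\]
On the other hand, $\|\rho_\eps(t)-\rho_1\|_1=\bar\rho_\ell-\rho_1\le4\ell(\rho_2-\rho_1)$ for all $t$. Letting $\ell=\ell_\eps$ tend to zero sufficiently slowly gives the stated convergences. Testing \eqref{eq:limit} with the constant field $e_1$ shows that the limit could solve it only if $\mu(\rho_1)=\mu(\rho_2)$.
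\end{proof}

\appendix
\section{A linear problem on the unperforated domain}\label{app:linear}
\begin{lemma}[Maximal regularity]\label{lem:linear}
Let $\hr$ and $m$ be Lipschitz functions on $[0,T]\times\overline\Omega$ with positive lower bounds. Let $b$ and $\B$ be bounded vector and matrix fields, $g\in L^6((0,T)\times\Omega)$, and $v^*\in X$. There is a unique $v\in X$ such that
\[
\hr(\partial_tv+b\cdot\nabla v)-\Div(2mDv)+\B v+\nabla P=g,\qquad v(0)=v^*(0).
\]
It satisfies $\|v\|_X\le C(\|g\|_{L^6}+\|v^*\|_X)$, where $C$ depends only on $\Omega$, $T$ and the stated bounds for the coefficients.
\end{lemma}
\begin{proof}
Subtracting $v^*$, we may assume that $v(0)=0$. By the method of continuity, starting from the Stokes system, it suffices to prove the a priori estimate. Put $c=m/\hr$ and write the equation as
\[
\hr\,\partial_tv-m\Delta v+\nabla P=\tilde g:=g+2(Dv)\nabla m-\hr\,b\cdot\nabla v-\B v .
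\]

On the torus,
$\Div(\hr^{-1}\nabla P)=\Div(\hr^{-1}\tilde g+\nabla c\times\curl v)$.
Hence $\|\nabla P\|_6\le C(\|\tilde g\|_6+\|\nabla v\|_6)$. We then apply the $L^6$ estimate for scalar parabolic equations with continuous coefficients \cite[Chapter~IV, \S9]{LSU} to $\partial_tv-c\Delta v=\hr^{-1}(\tilde g-\nabla P)$.

In a bounded domain, normalize $P$ to have mean zero. For $\psi\in L^{6/5}(\Omega)$ of mean zero, let $\varphi\in W^{2,6/5}(\Omega)$ solve $\Div(\hr^{-1}\nabla\varphi)=\psi$ with homogeneous Neumann condition. Then
\[
\int_\Omega P\psi=-\int_\Omega(\hr^{-1}\tilde g+c\Delta v)\cdot\nabla\varphi .
\]
One integration by parts gives $\|P\|_6\le C(\|\tilde g\|_6+\|\nabla v\|_6+\|\nabla v\|_{L^6(\partial\Omega)})$. Moreover,
\[
c^{-1}\partial_tv-\Delta v+\nabla(P/m)=\tilde g/m+P\nabla(1/m).
\]
For this Stokes system with a positive Lipschitz density and zero initial value, \cite[Theorem~3.7]{Danchin} bounds the $X$ norm of $v$ by the $L^6$ norm of the right side.

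Let $X_t$ be the space $X$ on the interval $(0,t)$. In both cases, interpolation and the trace inequality absorb the terms with $\nabla v$. This leaves
\[
\|v\|_{X_t}^6\le C\|g\|_{L^6}^6+C\int_0^t\|v(s)\|_6^6\dd s
\le C\|g\|_{L^6}^6+C\int_0^t\|v\|_{X_s}^6\dd s ,
\]
and Gronwall's lemma completes the proof.
\end{proof}

\end{document}
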